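# The kernel of the double layer potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the matching problem of Ebenfelt, Khavinson and Shapiro for analytic Jordan curves. We give a necessary and sufficient condition in terms of the Schwarz reflection, and a construction that produces every solvable curve. The solutions form either the constants or a copy of the disc algebra. We find an explicit solvable curve lying on no lemniscate, and we show that the kernel of the double layer operator on $L^2$ can have any even dimension. In every dimension, the operator is injective on a generic smooth hypersurface, which answers a question of Ando, Kang, Miyanishi and Putinar. Nevertheless, for every $n\ge3$ there are real-analytic spheres in $\mathbb R^n$ on which its kernel is infinite-dimensional.

## 1. Introduction

Let $\Gamma\subset\mathbb R^n$ be a smooth closed connected hypersurface, with interior $\Omega$ and outer normal $\nu$. The double layer, or Neumann–Poincaré, operator is
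$$Ku(x)=\frac1{|S^{n-1}|}\int_\Gamma\frac{(y-x)\cdot\nu(y)}{|x-y|^n}\,u(y)\,dS(y).$$
Ebenfelt, Khavinson and Shapiro [EKS] asked for which $\Gamma$ it has a kernel. For analytic plane curves they reduced this to the **matching problem**: find nonconstant $f$ holomorphic in $\Omega$ and $g$ holomorphic in $\Omega'=\widehat{\mathbb C}\setminus\overline\Omega$, both continuous up to $\Gamma$, with $f=\bar g$ on $\Gamma$. (Their normalization $g(\infty)=0$ is achieved by subtracting a constant.)

### Previous results

In the plane, rational lemniscates are solvable (Melnikov, in [EKS]). Ellipses and conformal rational images of the disc are not, except for circles [EKS]. The kernel on Hölder spaces is trivial or infinite-dimensional, and [EKS] asks whether this remains true on $L^2$.

Lazebnik, Parisé and Younsi [LPY] reformulated the problem by conformal welding. They found further unsolvable curves, and the first solvable curves other than lemniscates. The latter are not rectifiable. Lazebnik [L] proved that pairs of finite Blaschke products with a common welding homeomorphism factor through one pair. To my knowledge, lemniscates were the only known smooth solvable curves.

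In $\mathbb R^3$, zero is an eigenvalue for certain spheroids [FK]. On surfaces of positive curvature $K$ is elliptic [MR], so its kernel is finite-dimensional. I know of no earlier closed surface with infinite-dimensional kernel. Ando, Kang, Miyanishi and Putinar [AKMP] proved that the nonzero eigenvalues are generically simple for $n\ge3$, and asked whether $K$ is generically injective.

### Results in the plane

Let $\Gamma$ be an analytic Jordan curve, and let $\sigma$ be the anticonformal Schwarz reflection, defined near $\Gamma$. Let $Y=\Omega\sqcup\Omega'$, where $\Omega'$ carries the *conjugate* complex structure. Then $\sigma$ is holomorphic as a map in $Y$.

A **fold** is a holomorphic map $u$ from $Y$ to a Riemann surface such that $u\circ\sigma=u$ near $\Gamma$. Setting $u=f$ on $\Omega$ and $u=\bar g$ on $\Omega'$ identifies matching pairs with complex-valued folds that extend continuously to $\Gamma$. Indeed, $u-u\circ\sigma$ is then holomorphic with boundary values zero.

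A **reflection relation** is an equivalence relation on $Y$ that identifies $z$ with $\sigma(z)$ near $\Gamma$ and is a closed analytic subset of $Y\times Y$ of pure dimension one. This notion involves only the Schwarz reflection.

**Theorem 1 (structure of the kernel).** *Let $\Gamma$ be an analytic Jordan curve.*

*(a) A nonconstant fold exists if and only if a reflection relation exists. In that case there is a smallest one, $E$. The quotient $X=Y/E$ is a simply connected Riemann surface, hence $\widehat{\mathbb C}$, $\mathbb C$ or $\mathbb D$. If $\pi:Y\to X$ is the quotient map, the folds are exactly the maps $\varphi\circ\pi$ with $\varphi$ holomorphic on $X$.*

*(b) The matching problem is solvable if and only if $E$ exists, $X=\mathbb D$, and $\pi$ extends continuously to $\Gamma$. The solutions, with the constants, are then exactly the functions $\varphi\circ\pi$ with $\varphi$ in the disc algebra $A(\mathbb D)$.*

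*(c) $\Gamma$ is a rational lemniscate if and only if $E$ exists, $X=\mathbb D$, and $\pi$ is proper.*

*(d) For $1<p<\infty$, the kernel of $K$ on $L^p(\Gamma)$ is $\mathcal M_p\oplus\overline{\mathcal M_p}$. Here $\mathcal M_p$ consists of the boundary values of complex-valued folds $u$ with $u|_\Omega\in H^p(\Omega)$ and $u(\infty)=0$.*

Next we construct all the curves. A **surgery datum** consists of:

- nonconstant polynomials $P,Q$ and a bounded analytic Jordan domain $J$;
- a map $\psi$, univalent near $\widehat{\mathbb C}\setminus J$, with $\psi(\infty)=\infty$ and $Q\circ\psi=P$;
- a Riemann surface $V\cong\mathbb D$ containing a neighbourhood of $\overline J$, to which $P$ extends as a holomorphic function $F$.

For example, one may take any $P,Q$ of equal degree, a large disc $J$, and any simply connected domain with $\overline J\subset V\subsetneq\mathbb C$.

Let $J'$ be the interior of $\psi(\partial J)$. Form $V'$ by cutting $J$ out of $V$ and gluing in $J'$ along $\psi$. Define $F^*$ on $V'$ to be $F$ on $V\setminus J$ and $Q$ on $J'$. The surfaces $V$ and $V'$ have the common end $V\setminus\overline J$. We say that $\Gamma$ **realizes** the datum if the components of $Y$ can be identified biholomorphically with $V$ and $V'$ so that, near $\Gamma$, the reflection $\sigma$ becomes the identity of this end.

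**Theorem 2 (all solvable curves).** *Every surgery datum is realized by an analytic Jordan curve, for which $(F,F^*)$ is a fold. Every nonconstant complex-valued fold of every analytic Jordan curve arises in this way. In particular, the solvable analytic curves are exactly those realizing a datum with $F\in A(\mathbb D)$ under $V\cong\mathbb D$.*

**Example.** Take square roots asymptotic to the identity at infinity. The analytic Jordan curve
$$\Gamma_*=\Big\{\sqrt{t^2+\tfrac14}\ :\ |t-\tfrac13|=1\Big\}$$
lies on a real algebraic curve and has the matching pair
$$f(z)=z^2-\tfrac14,\qquad g(z)=\Big(\tfrac13+\frac1{\sqrt{z^2-1/4}-1/3}\Big)^2 .$$
We show in §3 that no nonconstant rational function has constant modulus on $\Gamma_*$.

The $L^2$ question of [EKS] has a negative answer.

**Theorem 3 (finite multiplicity).** *For every $\alpha>1$ there is an analytic Jordan curve such that, for all $1<p<\infty$,*
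$$\dim\ker\big(K|_{L^p(\Gamma)}\big)=2\,\#\{k\in\mathbb Z:\ k\ge1,\ kp<\alpha\}.$$
*Thus, for analytic Jordan curves, the possible dimensions of the $L^2$ kernel are exactly $0,2,4,\dots$ and $\infty$.*

The criterion in Theorem 1 is exact, but it is not a finite algorithm. We do not classify non-analytic curves.

### Results in every dimension

**Theorem 4 (generic injectivity).** *Let $n\ge2$ and let $M\subset\mathbb R^n$ be a smooth closed connected hypersurface. For a residual set of embeddings $\iota:M\to\mathbb R^n$ in the $C^\infty$ topology, $K$ is injective on $L^2(\iota(M))$.*

In particular $K$ is generically injective on $H^{1/2}$, and $K^*$ on the energy space $H^{-1/2}$. This answers the question in [AKMP].

For the last theorem let $n\ge3$. Let $\mathcal W$ be the real Banach space of bounded holomorphic functions on $\{|z|<2\}$ that are real on the real axis. For $h\in\mathcal W$ put $\rho(z)=\sqrt{1-z^2}\,e^{h(z)}$ and
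$$\Gamma_h=\{(x,z)\in\mathbb R^{n-1}\times[-1,1]:|x|=\rho(z)\},\qquad q_h=\frac{\rho\rho''-(n-3)(1+\rho'^2)}{(n-2)\rho^2}.$$
Each $\Gamma_h$ is a real-analytically embedded sphere. Let $\mathcal O$ be the nonempty open set of $h$ for which $q_h$ is positive somewhere. For $n=3$ this says exactly that $\Gamma_h$ is not convex.

**Theorem 5 (infinite multiplicity in space).** *For a dense set of $h\in\mathcal O$, the kernel of $K$ on $C^\infty(\Gamma_h)$ is infinite-dimensional.*

By contrast, if $q_h<0$ everywhere, then $K$ is elliptic and its kernel is finite-dimensional (see §6).

**Sources of ideas.** The construction of $X$ is a version of Royden's resolution of an algebra of analytic functions [Ro]. The use of welding follows [Y, LPY], and Theorem 1(c) is essentially Younsi's description of lemniscates [Y]. Lemma 3.1 uses the classical device of moving a branch point. The variation formula (4.2) is the one in [G], taken at eigenvalue zero. Lemma 5.1 uses the hodograph method of [KNS].

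## 2. Proof of Theorem 1

Fix a $\sigma$-invariant annulus $A$ around $\Gamma$. By the identity theorem, every fold satisfies $u\circ\sigma=u$ on all of $A\setminus\Gamma$. A nonconstant fold is nonconstant on both components of $Y$.

### Relations and folds

If $u$ is a nonconstant fold, then $\{u(y)=u(y')\}$ is a reflection relation. We show that every reflection relation $E'$ has this form.

By transitivity, $E'$ contains no set $\{y\}\times(\text{open set})$. So its two projections to $Y$ are open and have discrete fibres. As $E'$ is closed, $Y/E'$ is Hausdorff.

Take a coordinate centred at $y$. Near $(y,y)$ the set $E'$ is defined by a reduced Weierstrass polynomial $W(z,w)$, of degree $k$ in $w$. By symmetry, $W(w,z)$ is a unit times $W(z,w)$. Hence $s(z)=W(z,0)$ vanishes to order $k$.

For generic $z$, the number $s(z)$ is $(-1)^k$ times the product of the nearby points equivalent to $z$. Thus $s(w)-s(z)$ vanishes on $E'$. It has order $k$ in $w$, so it is a unit times $W$. Therefore $s$ is a chart on $Y/E'$. The transition maps are continuous, and holomorphic off discrete sets, hence holomorphic. So $Y\to Y/E'$ is a fold.

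### The universal fold

Suppose there is a nonconstant fold $u_0$. At each $y\in Y$ choose a coordinate disc on which $u_0=t^p$ in a chart of its target. The rotations of $t$ that preserve *every* fold form a cyclic group, of order $k$ dividing $p$. Let $\Delta_y$ be the disc of values of $s=t^k$. Every fold $u$ is locally $u_y(s)$, with $u_y$ holomorphic on $\Delta_y$. Moreover:

$(*)$ If a biholomorphic germ $\tau$ between points of $\Delta_y$ satisfies $u_y\circ\tau=u_y$ for all folds $u$, then $\tau$ is the identity.

Indeed, taking $u=u_0$ shows that $\tau$ is a rotation. The identity theorem and the choice of $k$ then give $(*)$.

Identify $s\in\Delta_y$ with $s'\in\Delta_{y'}$ if some biholomorphic germ $\tau$ takes $s$ to $s'$ and satisfies $u_{y'}\circ\tau=u_y$ for all folds. Let $X$ be the quotient. By $(*)$, the discs $\Delta_y$ inject into $X$ and form a holomorphic atlas.

The maps $t\mapsto t^k$ combine to a holomorphic surjection $\pi:Y\to X$. To see that they agree on overlaps, note that a point in two different coordinate discs is not critical for $u_0$, so both maps are local coordinates there. Every fold factors holomorphically through $\pi$.

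*$X$ is Hausdorff.* Suppose the centres of $\Delta_y$ and $\Delta_{y'}$ are distinct in $X$ but cannot be separated. Then there are identified pairs $(s_j,s_j')\to(0,0)$, none equal to $(0,0)$. In particular $u_0(y)=u_0(y')$. After local changes of coordinate, $u_0$ is given by $s^p$ and $s'^q$ in one target chart.

Infinitely many of the pairs lie on one branch of $s^p=s'^q$. Parametrize this branch by $(t^a,\omega t^b)$, with $a,b$ coprime. The identity theorem gives
$$u_y(t^a)=u_{y'}(\omega t^b)\quad\text{for every fold }u.$$
Replacing $t$ by $e^{2\pi i/b}t$ and applying $(*)$ gives $b=1$. Likewise $a=1$. So the centres are identified, a contradiction.

The reflection $\sigma$ preserves all folds. Hence $\pi\circ\sigma=\pi$ off the critical points of $u_0$, and then on all of $A\setminus\Gamma$ by continuity. So $\pi$ is a fold and $X$ is connected.

*$X$ is simply connected.* Since $\Omega$ and $\Omega'$ are simply connected, $\pi$ lifts on each to the universal cover $\widetilde X$. Choose the lifts so that $\tilde\pi\circ\sigma=\tilde\pi$ at one point of $A\cap\Omega$. This set is connected, so the identity holds throughout it, and $\tilde\pi$ is a fold. Hence $\tilde\pi=\varphi\circ\pi$. As $\pi$ is onto, $\varphi$ is a section of $\widetilde X\to X$. The covering is therefore trivial.

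Every reflection relation is the fibre relation of a fold, so it contains the fibre relation of $\pi$. This proves (a).

### Continuous solutions

We use two classical facts about a bounded holomorphic function $\varphi$ on $\mathbb D$ (see [P]).

- *Koebe:* if $\varphi$ tends uniformly to a constant on a sequence of arcs whose diameters are bounded below, then $\varphi$ is constant.
- *Lindelöf:* a limit of $\varphi$ along a path ending at a boundary point equals the radial limit there.

Let $u=\varphi\circ\pi$ be a nonconstant continuous solution. Since $\pi$ is onto, $\varphi$ is bounded and nonconstant. Thus $X=\mathbb D$.

Let $\zeta\in\Gamma$, and let $N_j$ be connected one-sided neighbourhoods of $\zeta$ in $\Omega$ shrinking to $\zeta$. On the connected open sets $\pi(N_j)$, the function $\varphi$ tends uniformly to $u(\zeta)$. By Koebe's lemma their diameters tend to zero. So $\pi$ extends continuously to $\overline\Omega$. Using $\sigma$, it extends to a continuous surjection $\widehat{\mathbb C}\to\overline{\mathbb D}$.

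If $\pi(\zeta)\in\mathbb D$, then $u(\zeta)=\varphi(\pi(\zeta))$. If $|\pi(\zeta)|=1$, then Lindelöf's theorem shows that $u(\zeta)$ is the radial limit of $\varphi$ at $\pi(\zeta)$. So $u$ is constant on the fibres of the quotient map $\widehat{\mathbb C}\to\overline{\mathbb D}$. It follows that $\varphi\in A(\mathbb D)$. The converse is immediate, and (b) is proved.

### Lemniscates

Suppose $\Gamma=\{|R|=1\}$ with $R$ rational. Replacing $R$ by $1/R$ if necessary, we have $|R|<1$ in $\Omega$ and $|R|>1$ in $\Omega'$. Then $(R,1/\bar R)$ is a proper fold $Y\to\mathbb D$. It factors through $\pi$, so $X=\mathbb D$ and $\pi$ is proper.

Conversely, let $\pi:Y\to\mathbb D$ be proper. By the reflection principle, $\pi$ on $\Omega$ and $1/\bar\pi$ on $\Omega'$ form a rational function $R$ with $\Gamma=\{|R|=1\}$. This proves (c).

### The $L^p$ kernel

The interior Cauchy projection $H$ is bounded on $L^p(\Gamma)$. Its range is $H^p(\Omega)$, and its kernel is the space $H^p_0(\Omega')$ of Hardy functions vanishing at $\infty$. As in [EKS],
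$$v+2Kv=Hv+\overline{H\bar v}.$$
If $v$ is real and $Kv=0$, then $v=f+\bar f$ with $f=Hv$, and $\bar f=v-Hv\in H_0^p(\Omega')$. Conversely, if $f\in H^p(\Omega)$ and $\bar f\in H^p_0(\Omega')$, the formula gives $Kf=K\bar f=0$.

By Privalov's uniqueness theorem such a pair defines a fold. Conversely, a fold that is of class $H^p$ on one side of $\Gamma$ is so on the other, by reflection. Thus these $f$ form $\mathcal M_p$. The sum in (d) is direct because $H$ fixes $\mathcal M_p$ and annihilates $\overline{\mathcal M_p}$. ∎

## 3. Construction of curves

### Proof of Theorem 2

The surface $V'$ is simply connected, and its end is an annulus of finite modulus. Hence $V'\cong\mathbb D$. After uniformizing $V$ and $V'$, the identity of their common end becomes a conformal map between inner collars of the unit circle. By reflection it extends to an analytic diffeomorphism of the circle.

Glue $V$ to the mirror image of $V'$ by this diffeomorphism. Uniformize the resulting sphere, placing $\infty$ in $V'$. The seam is an analytic Jordan curve realizing the datum, with $\Omega\cong V$. Since $F=F^*$ on the common end, $(F,F^*)$ is a fold.

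For the converse we use the conformal modelling theorem [Ri]: *a function holomorphic near $\overline{\mathbb D}$ equals $P\circ t$ on $\mathbb D$, for some polynomial $P$ and some univalent $t$.*

Let $u$ be a nonconstant complex-valued fold. Choose an analytic Jordan domain $\Delta\Subset\Omega$ with $\overline\Omega\setminus\Delta\subset A$. Let $\Delta'\Subset\Omega'$ be bounded by $\sigma(\partial\Delta)$. Applying the modelling theorem on a slightly larger domain, write $u=P\circ t$ near $\overline\Delta$, and put $J=t(\Delta)$.

Glue $\Delta'$, with its conjugate structure, to $\widehat{\mathbb C}\setminus J$ along $\sigma\circ t^{-1}$. On the resulting sphere, $P$ and $u|_{\Delta'}$ form a meromorphic function whose only pole is $\infty$. After a uniformization fixing $\infty$, this function is a polynomial $Q$.

Let $\psi$ be the uniformizing map near $\widehat{\mathbb C}\setminus J$. Take $V=\Omega$ and $F=u|_\Omega$. Then $\sigma$ on $\Omega\setminus\Delta$ and the identity on $\Delta'$ identify $V'$ with $\Omega'$, and $F^*$ with $u|_{\Omega'}$.

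Finally, a fold that is continuous up to $\Gamma$ from one side is so from both. This gives the last assertion. ∎

### Computing the surface $X$

Let $V\subsetneq\mathbb C$ be a simply connected domain with $0\in V$ and with $V\cap(-V)$ connected. Choose $J=\{|t|<r\}\Subset V$ and $0<\varepsilon<r^2$. Consider the datum
$$P(t)=F(t)=t^2,\qquad Q(s)=s^2-\varepsilon,\qquad \psi(t)=\sqrt{t^2+\varepsilon}.$$

**Lemma 3.1.** *For a curve realizing this datum, the restrictions of folds to $V$ are exactly the maps $\varphi(t^2)$ with $\varphi$ holomorphic on $\{t^2:t\in V\}$. Thus $X=\{t^2:t\in V\}$.*

*Proof.* The map $\psi$ takes the complement of $I=[-i\sqrt\varepsilon,i\sqrt\varepsilon]$ conformally onto the complement of $I'=[-\sqrt\varepsilon,\sqrt\varepsilon]$. So we may identify $V'$ with $\psi(V\setminus I)\cup I'$.

A fold is a pair of holomorphic maps $k$ on $V$ and $k^*$ on $V'$ with $k=k^*\circ\psi$ near the end of $V$, and hence on $V\setminus I$. At $t\in I$ the two boundary values of $\psi$ are $\pm|t^2+\varepsilon|^{1/2}$. Therefore
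$$k(t)=k^*\big(|t^2+\varepsilon|^{1/2}\big)=k(-t)\qquad(t\in I).$$
So $k$ is even on the connected set $V\cap(-V)$, and $k=\varphi(t^2)$. Conversely, $\varphi(t^2)$ and $\varphi(s^2-\varepsilon)$ form a fold. ∎

**The curve $\Gamma_*$.** Take $V=\{|t-\frac13|<1\}$ and $\varepsilon=\frac14$. The interior of $\Gamma_*=\psi(\partial V)$ is $V'$. Its exterior is mapped anticonformally onto $V$ by $\psi^{-1}$ followed by reflection in $\partial V$. So $\Gamma_*$ realizes the datum. The matching pair in §1 expresses the identity $\bar t=\frac13+(t-\frac13)^{-1}$ on $\partial V$.

Suppose $R$ is rational and $|R|=1$ on $\Gamma_*$. Then $(R,1/\bar R)$ is a fold into $\widehat{\mathbb C}$. By Lemma 3.1, $R\circ\psi$ extends across $I$ to an even rational function. This function has modulus one on both circles $\pm\partial V$, so it is invariant under the product of the reflections in them. The circles meet at the angle $\arccos\frac79$, an irrational multiple of $\pi$. The product therefore has infinite order, and $R$ is constant.

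**Continuity cannot be omitted from Theorem 1(b).** Let $V$ be $\mathbb D$ with the slits $[\frac12,1)$ and $e^{i/j}[\frac12,1)$, $j\ge1$, removed. Lemma 3.1 gives $X=\mathbb D$, and $\pi$ is the square of a Riemann map onto $V$. Since $\partial V$ is not locally connected, $\pi$ has no continuous extension. This analytic curve has bounded matching pairs but no continuous ones.

### Proof of Theorem 3

Choose $\mu\in\mathbb C$ with $\operatorname{Re}(1/\mu)=\frac34$ and $\operatorname{Re}\mu=\frac1{2\alpha}$. Put
$$a(\zeta)=\zeta(1-\zeta)^{-\mu},\qquad V=a(\mathbb D).$$
Then
$$\operatorname{Re}\frac{\zeta a'(\zeta)}{\mu\,a(\zeta)}=\frac34+\operatorname{Re}\frac{\zeta}{1-\zeta}>0 .$$
By Špaček's theorem on spirallike functions [P], $a$ is univalent and $e^{-\mu t}V\subset V$ for $t\ge0$. Hence $V\cap(-V)$ is connected.

Put $w=-\log(1-\zeta)$. For large $T$, the half-strip $\operatorname{Re}w>T$, $|\operatorname{Im}w|<7\pi/16$ corresponds to a sector in $\mathbb D$ with vertex $1$. On it,
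$$1-|\zeta|\asymp e^{-\operatorname{Re}w},\qquad a(\zeta)=\exp\big(\mu(w+O(e^{-\operatorname{Re}w}))\big).$$
By Rouché's theorem, the image of the sector contains all points $e^{\mu w'}$ with $|\operatorname{Im}w'|\le3\pi/8$ and $\operatorname{Re}w'$ large.

Adding $i\pi/\mu$ to $w'$ changes the sign of $e^{\mu w'}$ and increases $\operatorname{Im}w'$ by $3\pi/4$. So for every large $z$, one of $\pm z$ equals $a(\zeta)$ with
$$1-|\zeta|\asymp|z|^{-2\alpha}.\tag{3.1}$$
Together with spiral invariance, this gives $V\cup(-V)=\mathbb C$.

Take the curve of Lemma 3.1, with $\Omega\cong V$. In the coordinate $\zeta$, its complex-valued folds are the functions $\varphi(a(\zeta)^2)$ with $\varphi$ entire.

An $H^p$ function is $O((1-|\zeta|)^{-1/p})$. So if $\varphi(a^2)\in H^p$, then $\varphi$ has polynomial growth by (3.1), and is a polynomial. If its degree is $k$, then $|\varphi(a^2)|\asymp|1-\zeta|^{-k/\alpha}$ near $1$. Thus $\varphi(a^2)\in H^p$ exactly when $kp<\alpha$.

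The condition $u(\infty)=0$ removes one dimension, and Theorem 1(d) gives the formula. Theorem 1(d) also excludes odd dimensions, and the circle gives dimension $\infty$. ∎

## 4. The operator in dimension $n\ge3$

Let $U^i$ and $U^e$ be the interior and exterior harmonic extensions of $u$, with $U^e(\infty)=0$. Define
$$Bu=-\partial_\nu U^e-\partial_\nu U^i .$$
Its quadratic form is the exterior Dirichlet energy minus the interior one.

Let $S$ be the single layer operator with the positive Newtonian kernel $\Phi$. Both $S$ and $K$ are classical pseudodifferential operators of order $-1$, and $S:H^s\to H^{s+1}$ is invertible with principal symbol $1/(2|\xi|)$ [T, Ch. 7]. The jump relations give
$$B=2K^*S^{-1}=2S^{-1}K .$$
Thus $B$ is self-adjoint of order zero, and $\ker B=\ker K$ in $L^2(\Gamma)$.

Let $\kappa_j$ be the principal curvatures, positive for a ball. In principal coordinates, the leading part of the kernel of $K$ is $-\frac12\sum\kappa_jy_j\partial_j\Phi(y)$. Its Fourier transform is $\frac12\sum\kappa_j\partial_{\xi_j}\big(\xi_j/(2|\xi|)\big)$. So the principal symbol of $B$ is (compare [MR])
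$$b(x,\xi)=\sum_{j=1}^{n-1}\kappa_j\Big(1-\frac{\xi_j^2}{|\xi|^2}\Big).\tag{4.1}$$

For an embedding $\iota$ of a fixed manifold $M$, pull back the quadratic form of $B$ to obtain a self-adjoint operator $B_\iota$ on the fixed space $L^2(M)$. This multiplies the symbol by a positive Jacobian.

In local coordinates, the kernels of $S$ and $K$ are $|x-y|^{2-n}$ times smooth functions of $\iota$, $x$, $|x-y|$ and $(x-y)/|x-y|$. Hence $B_\iota$ depends smoothly on $\iota$ as a bounded operator on each $H^s(M)$.

**Lemma 4.1.** *Vary $\iota$ with smooth velocity $Z$. If $u\in\ker B$ is real, and smooth near $\operatorname{supp}Z$, then*
$$\langle\dot Bu,u\rangle=-2\int_\Gamma (Z\cdot\nu)\,G(u)\,dS,\qquad G(u)=|\nabla_\Gamma u|^2-(\partial_\nu U^i)^2.\tag{4.2}$$

*Proof.* First let $u$ be any smooth real function. Its harmonic extensions vary with boundary values $\dot U=-Z\cdot\nabla U$. Differentiating the two energies gives
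$$\langle\dot Bu,u\rangle=-\int_\Gamma (Z\cdot\nu)\big(2|\nabla_\Gamma u|^2-(\partial_\nu U^i)^2-(\partial_\nu U^e)^2\big)-2\int_\Gamma Bu\;Z\cdot\nabla_\Gamma u .$$
For the given $u$, approximate it in $L^2$ by smooth functions equal to $u$ on a fixed neighbourhood of $\operatorname{supp}Z$. The Dirichlet-to-Neumann maps are pseudolocal, so the identity passes to the limit. Now use $Bu=0$. ∎

## 5. Proof of Theorem 4

### Dimension $n\ge3$

We will show that at a generic embedding every null vector satisfies $G(u)=0$ on an open set. The following lemma turns this into a strong restriction on the surface.

**Lemma 5.1.** *Let $U^i,U^e$ be real harmonic functions on the two sides of a smooth hypersurface $\Sigma$, smooth up to $\Sigma$. Suppose that on $\Sigma$*
$$U^i=U^e,\qquad \partial_\nu U^i=-\partial_\nu U^e,\qquad |\nabla_\Sigma U^i|=|\partial_\nu U^i|\neq0 .$$
*Then $\Sigma$ is real-analytic.*

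*Proof.* We use Morrey's theorem [Mo, §6.8]: a smooth solution of an analytic nonlinear elliptic system, with analytic boundary conditions on a flat boundary, is analytic up to that boundary if the linearized problem satisfies the complementing condition.

Choose coordinates at a point of $\Sigma$ so that $\nu(0)=e_n$ and
$$\nabla U^i(0)=p(e_1+e_n),\qquad\nabla U^e(0)=p(e_1-e_n),\qquad p\ne0 .$$
Extend both functions smoothly across $\Sigma$. Define $H(x',s)$ and $W(x',s)$ near $0$ by
$$U^i(x',H-s)=U^e(x',H+s)=W .$$
The implicit function theorem applies, because the $H$-derivative of $U^i-U^e$ is $2p$. The graph of $H(\cdot,0)$ is $\Sigma$, and $\nabla H(0)=0$. So the maps $(x',s)\mapsto(x',H\mp s)$ are local diffeomorphisms from $\{s\ge0\}$ onto the two sides of $\Sigma$.

In these coordinates, $\Delta U^i=\Delta U^e=0$ is an analytic quasilinear second-order system for $(H,W)$. On $s=0$ we have two analytic first-order conditions,
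$$|\nabla U^i|^2=|\nabla U^e|^2,\qquad \nabla U^i\cdot\nabla U^e=0 .$$

Linearize at $0$ and put $v^i=\dot W-p\dot H$ and $v^e=\dot W+p\dot H$. The principal part of the system is $\Delta v^i=\Delta v^e=0$, which is elliptic. Its decaying solutions of frequency $\xi\ne0$ are $(v^i,v^e)=(c_1,c_2)e^{i\xi\cdot x'-|\xi|s}$.

To principal order, the corresponding variations of $\nabla U^i$ and $\nabla U^e$ have amplitudes $c_1(i\xi,|\xi|)$ and $c_2(i\xi,-|\xi|)$. The linearized boundary conditions are therefore
$$(i\xi_1+|\xi|)(c_1-c_2)=0,\qquad(i\xi_1-|\xi|)(c_1+c_2)=0 .$$
They force $c_1=c_2=0$. This is the complementing condition, so $H(\cdot,0)$ is analytic. ∎

The embeddings form an open subset of a Fréchet space, hence a Baire space. We need two generic properties.

*(i) The image contains no analytic open piece.* Fix a rational ball in a coordinate hyperplane and an integer $C$. Consider the embeddings whose image contains the graph, over that ball, of a function $\gamma$ with $|\partial^\beta\gamma|\le C^{|\beta|+1}\beta!$ for all $\beta$. This set is closed, by the Arzelà–Ascoli theorem.

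It has empty interior because nowhere analytic hypersurfaces are dense. To see this, approximate by an analytic hypersurface and displace it normally by a small, smooth, nowhere analytic function. Countably many such closed sets cover the exceptions to (i).

*(ii) The orthogonal projection $P_\iota$ onto $\ker B_\iota$ is strongly continuous at $\iota$.* For each $f$, the function
$$\iota\mapsto\langle P_\iota f,f\rangle=\inf_{k\ge1}\langle(1+kB_\iota^2)^{-1}f,f\rangle$$
is upper semicontinuous. Its points of continuity therefore form a residual set. Intersect these sets over a countable dense family of $f$. At the resulting points $P$ is weakly continuous. For orthogonal projections this implies strong continuity.

Suppose $\iota$ has both properties, and let $u\in\ker B_\iota$ be real. Let $\Sigma$ be a connected open piece of the hypersurface on which all $\kappa_j$ are positive. Such a piece exists near a point farthest from the origin. By (4.1), $B$ is elliptic on $\Sigma$, so $u$, $U^i$ and $U^e$ are smooth up to $\Sigma$.

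For any variation $\iota_t$ supported in $\Sigma$, self-adjointness gives
$$\big\langle t^{-1}(B_{\iota_t}-B_\iota)u,\ P_{\iota_t}u\big\rangle=0 .$$
Letting $t\to0$ and using (ii), we get $\langle\dot Bu,u\rangle=0$. By Lemma 4.1, $G(u)=0$ on $\Sigma$.

Lemma 5.1 and (i) now force $\partial_\nu U^i=0$ throughout $\Sigma$. Then $\nabla U^e=0$ on $\Sigma$. By uniqueness in the Cauchy problem $U^e$ is constant, and it vanishes at infinity. Hence $u=0$.

### Dimension $n=2$

The operator $K$ is injective exactly when $K^*$ has dense range. This is a $G_\delta$ condition on $\iota$. Indeed, it is the intersection of the open conditions $\operatorname{dist}(f_j,\operatorname{ran}K_\iota^*)<1/k$, where $(f_j)$ is dense in $L^2(M)$.

The curves $r(\partial\mathbb D)$, with $r$ a polynomial of degree at least $2$ that is univalent near $\overline{\mathbb D}$, are dense. By Theorem 1(d), it suffices to show that every complex-valued fold $u$ of such a curve is constant. We adapt the argument of [EKS] so that it needs no boundary regularity.

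The set $U=r^{-1}(\Omega')\subset\{|t|>1\}$ is connected, because each component contains a pole of $r$. The function $k(t)=u(r(1/\bar t))$ is antiholomorphic on $\{1<|t|\le\infty\}$. It equals $u\circ r$ near the unit circle, and hence on $U$.

The set $C=r^{-1}(\Gamma)\setminus\partial\mathbb D$ is compact in $\{|t|>1\}$, and $r(C)=\Gamma$. Since $r$ is open,
$$\limsup_{|t|\to1}|k(t)|=\limsup_{\Omega'\ni z\to\Gamma}|u(z)|\le\max_C|k| .$$
By the maximum principle, $k$ is constant. ∎

For these curves, the Schwarz function on $\Omega$ and $\bar z$ on $\Omega'$ form a fold into $\widehat{\mathbb C}$, so $X=\widehat{\mathbb C}$. Thus all three surfaces in Theorem 1(a) occur.

## 6. Proof of Theorem 5

We create null vectors in one angular mode after another, keeping the earlier ones at each step.

Parametrize $\Gamma_h$ over $M=S^{n-1}$ by $(y,z)\mapsto(e^{h(z)}y,z)$. Write $B_h$ for the operator on $L^2(M)$ and $b_h$ for its principal symbol. Away from the poles use coordinates $(z,\theta)\in(-1,1)\times S^{n-2}$, with dual variables $(\zeta,\eta)$.

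The meridian curvature is $-\rho''(1+\rho'^2)^{-3/2}$, and the other principal curvatures equal $\rho^{-1}(1+\rho'^2)^{-1/2}$. Substitution in (4.1) gives
$$b_h=(\text{a positive function})\cdot\big(\zeta^2-q_h(z)|\eta|^2\big).\tag{6.1}$$
At the poles all principal curvatures are positive, so $b_h>0$ there.

For each $m\ge0$ fix a nonzero real spherical harmonic $\Theta_m$ of degree $m$ on $S^{n-2}$. Let $\mathcal H_m\subset L^2(M)$ consist of the functions $v(z)\Theta_m(\theta)$. These spaces are mutually orthogonal. By Schur's lemma, any operator commuting with $O(n-1)$ preserves them, and is an orthogonal sum of copies of its restrictions to them.

**Lemma 6.1.** *The essential spectrum of $B_h|_{\mathcal H_m}$ lies in $(0,\infty)$. Its normalized null vectors are smooth, with bounds in every $H^s$ that are locally uniform in $h$.*

*Proof.* The operator $T=-\Delta_\theta(1-\Delta_M)^{-1}$ has order zero. Its symbol is nonnegative, and vanishes only at the poles and where $\eta=0$. At those points $b_h>0$. So $B_h+CT$ has positive principal symbol for large $C$.

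On $\mathcal H_m$, the operator $T$ is a constant multiple of $(1-\Delta_M)^{-1}$, which has order $-2$. Gårding's inequality and elliptic estimates give the claims. ∎

### Independence of the first variations

Let $m\ge1$, and let $u\in\ker B_h\cap\mathcal H_m$ be real and nonzero. By (4.2), the derivative of $\langle B_hu,u\rangle$ in the direction $v\in\mathcal W$ is
$$D_u(v)=\int_{-1}^1v\,g_u\,dz,\qquad g_u(z)=-2\rho^{n-1}\int_{S^{n-2}}G(u)\,d\theta .$$
Let $\ell(u)$ be the order of vanishing of $U^i$ at the pole $z=1$.

**Lemma 6.2.** *We have $m\le\ell(u)<\infty$, and $g_u\sim c\rho^{2\ell(u)+n-3}$ as $z\to1$, with $c\ne0$. If $\dim(\ker B_h\cap\mathcal H_m)\ge2$, this space contains real vectors with different values of $\ell$.*

*Proof.* On an analytic hypersurface, the Dirichlet-to-Neumann maps are analytic pseudodifferential operators, and so is $B$. Such operators are analytic-hypoelliptic where they are elliptic [BK, B]. Hence $u$ is analytic near the pole. By analytic boundary regularity [Mo], $U^i$ extends analytically across the surface there. Thus $\ell=\ell(u)$ is finite.

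The leading Taylor term of $U^i$ is a homogeneous harmonic polynomial of degree $\ell$. It has the form $|x|^m\Theta_m(\theta)\,p(|x|^2,z-1)$, with $p$ a polynomial. So $\ell\ge m$, and this term is either even or odd in $z-1$. Its Cauchy data on the tangent plane are accordingly
$$(c'|x|^\ell\Theta_m,\ 0)\qquad\text{or}\qquad(0,\ c'|x|^{\ell-1}\Theta_m).$$
Uniqueness in the Cauchy problem gives $c'\neq0$. In each case exactly one of the two terms of $G(u)$ contributes at order $\rho^{2\ell-2}$. This proves the asymptotic formula.

The Cauchy data also show that $m$ and $\ell$ determine the leading term up to a scalar. So if two independent null vectors have the same order, some linear combination of them has larger order. ∎

Consequently, null vectors with distinct values of $\ell$ have functions $g_u$ that are linearly independent on every interval $(1-\delta,1)$. Since $\mathcal W$ contains the polynomials, their functionals $D_u$ are linearly independent on $\mathcal W$.

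### Adding a null vector

Call $h\in\mathcal O$ **adapted** to integers $1\le m_1<\dots<m_k$ if each $\ker B_h\cap\mathcal H_{m_j}$ is spanned by one real unit vector $u_j$, and $\ell(u_j)<m_{j+1}$ for $j<k$. Every $h\in\mathcal O$ is adapted to the empty list.

**Proposition 6.3.** *If $h_0$ is adapted to $m_1,\dots,m_k$, then every neighbourhood of $h_0$ contains a point adapted to $m_1,\dots,m_k,m$ for some $m$.*

*Proof.* **Step 1: keeping the existing null vectors.** The simple zero eigenvalues continue to smooth functions $\lambda_j(h)$, with differentials $D_{u_j}$ at $h_0$. These are independent by Lemma 6.2. So near $h_0$ the set
$$\mathcal N=\{\lambda_1=\dots=\lambda_k=0\}$$
is a submanifold of codimension $k$.

On $\mathcal N$ the vectors $u_j$ vary continuously in $L^2$. By Lemma 6.1 and interpolation, they vary continuously in $C^\infty$. Their orders $\ell(u_j)$ therefore cannot increase near $h_0$. Shrink $\mathcal N$ so that it is connected, lies in the given neighbourhood, and consists of adapted points at which all $\ell(u_j)$ are at most a fixed number $\ell_0\geq 0$.

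**Step 2: shrinking the negative set of the symbol.** Choose $I=[-1+\delta,1-\delta]$ whose interior contains $\{q_{h_0}\ge0\}$. The derivative of $q_h$ in a direction $v$ is $v''/(n-2)$ plus lower-order terms with coefficients bounded on $I$. It is therefore negative on $I$ for $v=-e^{\Lambda z}$ with $\Lambda$ large.

By Lemma 6.2, we can add to $v$ a smooth function supported in $(1-\delta,1)$ so that all $D_{u_j}(v)$ vanish. Approximate the result in $C^2[-1,1]$ by a polynomial, and make a small correction in $\mathcal W$ to restore these $k$ conditions. This gives a tangent vector to $\mathcal N$ along which $q$ strictly decreases on $I$.

Moving slightly in that direction within $\mathcal N$, we obtain $h_1$ with $q_{h_1}<q_{h_0}$ on $I$ and $b_{h_1}>0$ outside $I$. By (6.1),
$$\{b_{h_1}\le0\}\subset\{b_{h_0}<0\}.\tag{6.2}$$

**Step 3: an eigenvalue changes sign.** There is a smooth, positive, $O(n-1)$-invariant function $\chi$ on the cosphere bundle with $\chi^2b_{h_1}>b_{h_0}$. Indeed, locally a large constant works where $b_{h_1}>0$, and a small one works where $b_{h_0}<0$. These two open sets cover the bundle by (6.2). Patch the values of $\chi^2$ by a partition of unity and average over $O(n-1)$.

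Let $R$ be a self-adjoint invariant operator of order zero with principal symbol $\chi$. By Gårding's inequality, both $R$ and $RB_{h_1}R-B_{h_0}$ are positive definite modulo compact operators. The compressions of a compact operator to $\mathcal H_m$ tend to zero in norm as $m\to\infty$. So there is $\epsilon>0$ such that, for all large $m$, the operator $R$ is invertible on $\mathcal H_m$ and
$$RB_{h_1}R\ \ge\ B_{h_0}+\epsilon\qquad\text{on }\mathcal H_m.\tag{6.3}$$

Since $h_0\in\mathcal O$, the symbol $b_{h_0}$ takes both signs. Its range lies in the spectrum of $B_{h_0}$, so that spectrum contains an interval around $0$. The spectrum is the closure of the union of the spectra on the $\mathcal H_m$. Each of these has finitely many negative points, by Lemma 6.1. Hence $B_{h_0}|_{\mathcal H_m}$ has an eigenvalue in $(-\epsilon,0)$ for infinitely many $m$.

Fix such an $m>\ell_0$ for which (6.3) holds. Let $N(h)$ be the number of negative eigenvalues of $B_h|_{\mathcal H_m}$, counted with multiplicity. By (6.3) and the min–max principle, $B_{h_1}|_{\mathcal H_m}$ has fewer than $N(h_0)$ nonpositive eigenvalues.

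**Step 4: making the new zero eigenvalue simple.** Let $\mathcal A$ be the closure in $\mathcal N$ of the open set $\{h: N(h)\ge N(h_0)\}$. It contains $h_0$, and by Step 3 it does not contain $h_1$. So $\partial\mathcal A$ is nonempty. Every neighbourhood of a point of $\partial\mathcal A$ meets both the interior of $\mathcal A$ and its complement.

At each point of $\partial\mathcal A$ the operator $B_h|_{\mathcal H_m}$ has a kernel, since otherwise $N$ would be locally constant. Choose $h_*\in\partial\mathcal A$ at which this kernel has the least dimension $d$.

Suppose $d\ge2$. By Lemma 6.2 there are real null vectors $u,u'\in\mathcal H_m$ at $h_*$ with distinct orders, both greater than $\ell_0$. For $h$ near $h_*$, let $\Pi_h$ be the spectral projection of $B_h|_{\mathcal H_m}$ for the $d$ eigenvalues near $0$. It depends smoothly on $h$.

By minimality of $d$, we have $B_h\Pi_h=0$ on $\partial\mathcal A$ near $h_*$. So the two functions
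$$\langle B_h\Pi_hu,\Pi_hu\rangle,\qquad\langle B_h\Pi_hu',\Pi_hu'\rangle$$
vanish there. Their differentials at $h_*$ are $D_u$ and $D_{u'}$. These are independent on $T_{h_*}\mathcal N$, because $u_1,\dots,u_k,u,u'$ have distinct orders.

Thus near $h_*$ the set $\partial\mathcal A$ lies in a submanifold of $\mathcal N$ of codimension two. The complement of that submanifold in a small coordinate ball is connected and dense. It meets both the interior of $\mathcal A$ and the complement of $\mathcal A$, so it meets $\partial\mathcal A$. This is a contradiction.

Hence $d=1$, and $h_*$ is adapted to $m_1,\dots,m_k,m$. ∎

### Passing to the limit

Start from any $h^{(0)}\in\mathcal O$ and any small $\delta>0$. Proposition 6.3 gives integers $m_1<m_2<\cdots$ and points $h^{(k)}$ adapted to $m_1,\dots,m_k$, with
$$\|h^{(k)}-h^{(k-1)}\|_{\mathcal W}<2^{-k}\delta .$$
Their limit $h$ lies in $\mathcal O$, within $\delta$ of $h^{(0)}$.

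For each $j$, the operator $B_h|_{\mathcal H_{m_j}}$ is a norm limit of noninvertible operators, so it is not invertible. By Lemma 6.1 it has a nonzero smooth null vector. These vectors are mutually orthogonal, so $\ker K$ contains infinitely many linearly independent smooth functions. ∎
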